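\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\dB}{d_{\rm B}}
\newcommand{\od}{\overline{d}}

\title[A short proof of the fractal transference principle]
{A short proof of the fractal transference principle for continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fractal transference principle of Nakajima and Takahasi carries theorems on dense subsets of $\mathbb N$ over to continued fractions with distinct digits, with no loss of Hausdorff dimension. We give a short, self-contained proof of all three of its forms: for upper density, upper Banach density and relative upper density. The proof uses one explicit Cantor set, which does not depend on the dense set to be transferred. Its digits in even positions are chosen freely from a sparse set, and its digits in odd positions list all the remaining admissible integers in increasing order.
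\end{abstract}

\maketitle

\section{Introduction}

A set of integers that is large in the sense of density must contain many patterns. Two standard measures of the size of $A\subset\mathbb N$ are the {\it upper density} and the {\it upper Banach density},
\[\od(A)=\limsup_{N\to\infty}\frac{\#(A\cap[1,N])}{N},\qquad
\dB(A)=\limsup_{N\to\infty}\sup_{M\in\mathbb N}\frac{\#(A\cap[M,M+N])}{N}.\]
If either is positive, then $A$ contains arbitrarily long arithmetic progressions by Szemer\'edi \cite{S75}, and polynomial progressions by Bergelson and Leibman \cite{BL}. Inside a sparse infinite set $S$, such as the primes in the theorem of Green and Tao \cite{GT08}, one measures $A\subset S$ by its {\it relative upper density}
\[\od(A|S)=\limsup_{N\to\infty}\frac{\#(A\cap[1,N])}{\#(S\cap[1,N])}.\]

Write $a_1(x),a_2(x),\ldots$ for the regular continued fraction digits of an irrational $x\in(0,1)$, and let $E$ be the set of those $x$ in which no digit is repeated. Ramharter \cite{R85}, refining a theorem of Good \cite{G}, showed that the Hausdorff dimension $\dH E$ equals $1/2$. Nakajima and Takahasi \cite{NT25} discovered that a set of positive density can be planted in the digits of all points of a subset of $E$, at common positions, so that neither density nor dimension is lost. Our purpose is to give a simple proof of their result.

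\subsection{Statements of results}
For a non-empty set $X\subset E$, let
\[D(X)=\bigcup_{n\in\mathbb N}\bigcap_{x\in X}\{a_n(x)\}\]
be the set of digits that occur at one and the same position in all points of $X$. Thus $D(x):=D(\{x\})$ is the set of digits of $x$. For $S\subset\mathbb N$ put
\[E(S)=\{x\in E\colon D(x)\subset S\}.\]
The two main theorems of \cite{NT25} read as follows.

\begin{thm}[fractal transference principle, {\cite[Theorem~1.1]{NT25}}]\label{thm-abs}
Let $d$ denote either $\od$ or $\dB$, and let $A\subset\mathbb N$ satisfy $d(A)>0$. Then some $X\subset E$ satisfies
\[\dH X=\dH E=\frac12\quad\text{and}\quad d(D(X)\cap A)=d(A).\]
Moreover, $\dH\{x\in E\colon d(D(x)\cap A)=d(A)\}=\dH E$.
\end{thm}

A set $S\subset\mathbb N$ has {\it polynomial density with exponent} $\alpha\geq1$ if, for some $\beta\geq0$, the ratio of $\#(S\cap[1,N])$ to $N^{1/\alpha}(\log N)^{-\beta}$ stays between two positive constants for all large $N$.

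\begin{thm}[relative fractal transference principle, {\cite[Theorem~1.4]{NT25}}]\label{thm-rel}
Let $S\subset\mathbb N$ have polynomial density with exponent $\alpha\geq1$, and let $A\subset S$ satisfy $\od(A|S)>0$. Then some $X\subset E(S)$ satisfies
\[\dH X=\dH E(S)=\frac1{2\alpha}\quad\text{and}\quad \od(D(X)\cap A|S)=\od(A|S).\]
Moreover, $\dH\{x\in E(S)\colon \od(D(x)\cap A|S)=\od(A|S)\}=\dH E(S)$.
\end{thm}

We deduce both from one statement in which $A$ does not appear. For an infinite set $S\subset\mathbb N$ we denote its elements by $s(1)<s(2)<\cdots$.

\begin{thm}\label{thm-main}
There is a set $B\subset\mathbb N$ with $\dB(B)=0$ that has the following property. If an infinite set $S\subset\mathbb N$ satisfies
\begin{equation}\label{growth}
\lim_{j\to\infty}\frac{\log s(j)}{\log j}=\alpha\in[1,\infty),
\end{equation}
then there is $\Lambda(S)\subset E(S)$ such that
\[\dH\Lambda(S)=\dH E(S)=\frac1{2\alpha}\quad\text{and}\quad D(\Lambda(S))\supset S\setminus s(B).\]
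The elements of $S\setminus s(B)$ occur in increasing order in the digit sequence of each point of $\Lambda(S)$.
\end{thm}

So a single $X$ serves for every $A$ and for both densities in Theorem~\ref{thm-abs}. In Theorem~\ref{thm-rel} the set $X$ depends only on $S$, and polynomial density can be relaxed to \eqref{growth}. The last assertion of Theorem~\ref{thm-main} gives the monotonicity of positions noted after \cite[Theorem~1.1]{NT25}. For the applications to polynomial progressions, primes and Piatetski-Shapiro sequences, see \cite[Section~1.1]{NT25}.

\subsection{Earlier proofs}
The proof in \cite{NT25}, which builds on the digit insertions of Tong and Wang \cite{TW} and of Zhang and Cao \cite{ZC}, has three steps. A thin subset of $S$ is set aside. A seed set of full dimension is built with digits from this subset. Finally, finite blocks of $A$ are inserted at inductively chosen positions, and the map that deletes them is shown to be H\"older with every exponent less than $1$. Upper Banach density needs a second choice of seed set, blocks and positions. Guo, Ouyang, Qiu and Zhang \cite{GOQZ} extended this scheme to $\mathbb N^d$, and Nakajima \cite{N26} obtained an analogue of the principle for Laurent series.

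The argument closest to ours is the later one of Nakajima and Takahasi \cite{NT26}, for conformal iterated function systems in the plane. It replaces the H\"older estimate by a direct estimate of a product measure, valid whenever the logarithms of the inserted digits have a negligible sum. The inserted blocks still depend on $A$, and upper Banach density is still handled by a construction of its own.

We owe the following ideas to \cite{NT25}: taking the free digits from a thin set without consecutive integers, and placing small prescribed digits after large free ones. Our set $B$ is a dyadic variant of the set $Q$ in the proof of \cite[Lemma~3.2]{NT25}. As in \cite{NT26}, we use a uniform product measure directly on the final set. Fixing the digits in odd positions while those in even positions grow has also been done for a different problem, by Tang \cite{T25}.

\subsection{Outline of the proof}
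For $S=\mathbb N$, the points of $\Lambda(S)$ are those with digit sequence
\[c_1,\ b_1,\ c_2,\ b_2,\ c_3,\ b_3,\ \ldots,\]
where $b_k$ is any multiple of $2^k$ in $(2^{k^2},2^{k^2+1}]$, and $c_1<c_2<\cdots$ are all the positive integers that are not eligible for any $b_k$. For general $S$ we apply $s$ to every term. Three features of this choice shorten the proof.

\begin{itemize}
\item[(I)] We prescribe every integer that is not reserved for the $b_k$, one at a time. Then $c_k<2k$, so $\log c_k$ is automatically negligible beside $\log b_k$. There are no blocks or positions to select, and no seed set to compare with.
\item[(II)] The reserved integers have upper Banach density zero. Removing them changes neither density of any set, so we never have to locate the intervals on which $A$ is dense, and one construction covers all cases.
\item[(III)] The free digits are grouped by their rank in $S$ rather than by their size. The number of choices at each step is then an explicit power of $2$, and we need not count elements of $S$ in intervals.
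\end{itemize}
Nothing is used beyond the continued fraction algorithm, the definition of Hausdorff dimension and the existence of product measures.

\subsection{Structure of the paper}
Section~\ref{sec-pre} contains two standard lemmas with their proofs. In Section~\ref{sec-con} we define $\Lambda(S)$ and compute its dimension. In Section~\ref{sec-pf} we deduce the three theorems. Section~\ref{sec-var}, which they do not need, gives a variant in which every element of $S$ occurs as a digit.

\section{Preliminaries}\label{sec-pre}
In Section~\ref{sec-dist} we estimate the distance between two points from their digits. In Section~\ref{sec-mass} we turn such estimates into a lower bound on dimension. The diameter of a set $U$ is denoted by $|U|$.

\subsection{Distances between continued fractions}\label{sec-dist}
The next lemma is a form of the classical estimates for fundamental intervals; see \cite{Khi64}.

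\begin{lem}\label{lem-dist}
Let $m\geq1$, and let $x,y\in(0,1)\setminus\mathbb Q$ satisfy $a_i(x)=a_i(y)$ for $i<m$.
\begin{itemize}
\item[(a)] If $a_m(x)=a_m(y)$, then $|x-y|\leq\prod_{i=1}^m a_i(x)^{-2}$.
\item[(b)] If $|a_m(x)-a_m(y)|\geq2$, then $|x-y|\geq\prod_{i=1}^m(4a_i(x)a_i(y))^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
The complete quotients of $x$ are defined by $x=1/x_1$ and $x_i=a_i(x)+1/x_{i+1}$. They satisfy $a_i(x)<x_i<a_i(x)+1\leq2a_i(x)$. Define $y_i$ in the same way. Applying $|1/u-1/v|=|u-v|/(uv)$ a total of $m$ times gives
\[|x-y|=\frac{|x_m-y_m|}{x_1y_1\cdots x_my_m}.\]
The numerator is less than $1$ in case (a) and greater than $1$ in case (b).
\end{proof}

\subsection{A lower bound of Hausdorff dimension}\label{sec-mass}
We use the mass distribution principle (see \cite[Chapter~4]{Fal14}) in the following form.

\begin{lem}\label{lem-mass}
Let $\Omega=\prod_{k=1}^\infty B_k$ be a product of non-empty finite sets, and put $m_n=\prod_{k=1}^n\#B_k$. Let $(\delta_n)_{n=1}^\infty$ be positive numbers decreasing to $0$. Suppose that a map $b\in\Omega\mapsto x_b\in[0,1]$ satisfies, for every $n\geq1$,
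\begin{equation}\label{sep}
|x_b-x_{b'}|\geq\delta_n\quad\text{whenever }(b_1,\ldots,b_n)\neq(b'_1,\ldots,b'_n).
\end{equation}
If $t>0$ and $1/m_n\leq\delta_{n+1}^t$ for all large $n$, then $\dH\{x_b\colon b\in\Omega\}\geq t$.
\end{lem}

\begin{proof}
Give $\Omega$ the product of the uniform probability measures. Let $U$ be a sufficiently short interval of positive length, and choose $n$ with $\delta_{n+1}\leq|U|<\delta_n$. By \eqref{sep}, all $b$ with $x_b\in U$ have the same first $n$ coordinates, so they lie in one cylinder of measure $1/m_n\leq|U|^t$. If such intervals $U_1,U_2,\ldots$ cover $\{x_b\colon b\in\Omega\}$, then the corresponding cylinders cover $\Omega$. Hence $\sum_i|U_i|^t\geq1$.
\end{proof}

\section{The construction and its dimension}\label{sec-con}
Throughout this section $S$ satisfies \eqref{growth}. We define $B$ and $\Lambda(S)$ in Section~\ref{sec-def}, and prove the two dimension bounds in Sections~\ref{sec-low} and \ref{sec-up}.

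\subsection{Alternating prescribed and free digits}\label{sec-def}
For $k\geq1$ let
\[B_k=\{j\in\mathbb N\colon 2^{k^2}<j\leq2^{k^2+1}\text{ and }2^k\text{ divides }j\},\qquad B=\bigcup_{k=1}^\infty B_k.\]
The sets $B_k$ are pairwise disjoint, and $\#B_k=2^{k^2-k}$. For each $k$, all but finitely many elements of $B$ are multiples of $2^k$, so $\dB(B)\leq2^{-k}$. Therefore
\begin{equation}\label{thin}\dB(B)=0.\end{equation}
List $\mathbb N\setminus B$ as $c_1<c_2<\cdots$. This list includes every odd number, so $c_k<2k$.

For $b=(b_k)_{k=1}^\infty\in\Omega=\prod_{k=1}^\infty B_k$, let $x_b$ be the irrational in $(0,1)$ with digits
\begin{equation}\label{digits}
a_{2k-1}(x_b)=s(c_k),\qquad a_{2k}(x_b)=s(b_k)\qquad(k\geq1),
\end{equation}
and set $\Lambda(S)=\{x_b\colon b\in\Omega\}$. The integers $c_1,b_1,c_2,b_2,\ldots$ are distinct, so $\Lambda(S)\subset E(S)$.

\subsection{The lower bound}\label{sec-low}

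\begin{pro}\label{pro-low}
We have $\dH\Lambda(S)\geq1/(2\alpha)$.
\end{pro}

\begin{proof}
Suppose that $b,b'\in\Omega$ first differ in the coordinate $\ell\leq n$. Then the digits of $x_b$ and $x_{b'}$ first differ at position $2\ell$. They differ there by at least $2$, because $b_\ell$, $b'_\ell$ are distinct even numbers and $s$ is strictly increasing. For both points, the digits at positions $2k-1$ and $2k$ are at most $s(2k)$ and $s(2^{k^2+1})$ respectively. So Lemma~\ref{lem-dist}(b) gives \eqref{sep} with
\[\delta_n=\prod_{k=1}^n\bigl(4\,s(2k)\,s(2^{k^2+1})\bigr)^{-2}.\]
By \eqref{growth} we have $\log_2s(2k)=O(\log 2k)$ and $\log_2s(2^{k^2+1})\sim\alpha k^2$. Summing over $k$, we get
\begin{equation}\label{asymp}
-\log_2\delta_{n+1}\sim\frac{2\alpha n^3}{3},\qquad
\log_2m_n=\sum_{k=1}^n(k^2-k)\sim\frac{n^3}{3}.
\end{equation}
Hence Lemma~\ref{lem-mass} applies with every $t\in(0,1/(2\alpha))$.
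\end{proof}

\subsection{The upper bound}\label{sec-up}
The next bound is contained in a result of Hirst \cite[Corollary~1]{Hir73}. For distinct digits, the usual covering argument takes only a few lines.

\begin{pro}\label{pro-up}
We have $\dH E(S)\leq1/(2\alpha)$.
\end{pro}

\begin{proof}
Let $t>u>1/\alpha$. By \eqref{growth}, the sum $K=\sum_{a\in S}a^{-u}$ is finite. Partition $E(S)$ into pieces $U$ according to the first $n$ digits $a_1,\ldots,a_n$. These digits are distinct, so $a_1\cdots a_n\geq n!$. By Lemma~\ref{lem-dist}(a) we have $|U|\leq(a_1\cdots a_n)^{-2}\leq(n!)^{-2}$, and so
\[\sum_U|U|^{t/2}\leq\frac{1}{(n!)^{t-u}}\sum_{(a_1,\ldots,a_n)\in S^n}(a_1\cdots a_n)^{-u}=\frac{K^n}{(n!)^{t-u}}\longrightarrow0\]
as $n\to\infty$. Thus $\dH E(S)\leq t/2$ for every $t>1/\alpha$.
\end{proof}

\section{Proofs of the main results}\label{sec-pf}
We first collect the results of Section~\ref{sec-con}, and then check that omitting $s(B)$ has no effect on densities.

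\subsection{Proof of Theorem~\ref{thm-main}}
We have $\dB(B)=0$ by \eqref{thin}. Since $\Lambda(S)\subset E(S)$, Propositions~\ref{pro-low} and \ref{pro-up} show that both sets have dimension $1/(2\alpha)$. By \eqref{digits}, the digits in odd positions are the same for all points of $\Lambda(S)$, and they list $S\setminus s(B)$ in increasing order.\qed

\subsection{Proof of Theorem~\ref{thm-rel}}
Putting $N=s(j)$ in the definition of polynomial density gives $\log j=\alpha^{-1}\log s(j)+O(\log\log s(j))$ as $j\to\infty$. So \eqref{growth} holds, and $X=\Lambda(S)$ has the required dimension by Theorem~\ref{thm-main}. For every non-empty $Y\subset X$ we have
\begin{equation}\label{sandwich}
A\setminus s(B)\subset D(Y)\cap A\subset A.
\end{equation}
With $j=\#(S\cap[1,N])$, it follows from \eqref{thin} that
\[\frac{\#(s(B)\cap[1,N])}{\#(S\cap[1,N])}=\frac{\#(B\cap[1,j])}{j}\longrightarrow0\quad\text{as }N\to\infty.\]
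Hence $\od(D(Y)\cap A|S)=\od(A|S)$. Taking $Y=X$ proves the first assertion. Taking $Y=\{x\}$ for $x\in X$ shows that the set in the second assertion lies between $X$ and $E(S)$, and so it too has dimension $1/(2\alpha)$.\qed

\subsection{Proof of Theorem~\ref{thm-abs}}
Apply Theorem~\ref{thm-main} to $S=\mathbb N$, for which $s(j)=j$, $\alpha=1$ and $E(S)=E$. Let $X=\Lambda(\mathbb N)$. Both densities are monotone and subadditive, and $\od(B)=\dB(B)=0$. So \eqref{sandwich} gives $d(D(Y)\cap A)=d(A)$ for every non-empty $Y\subset X$. The two assertions follow as above, on taking $Y=X$ and $Y=\{x\}$.\qed

\section{A variant with every digit present}\label{sec-var}
The same sets $B_k$ give full dimension even for digit sequences that are permutations of $S$ and agree with the increasing enumeration at almost all positions. For instance, the irrationals whose digits form a permutation of $\mathbb N$, with $a_n(x)=n$ outside a fixed set of upper Banach density zero, can have dimension $1/2$.

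\begin{thm}\label{thm-perm}
There is a set $Z\subset\mathbb N$ with $\dB(Z)=0$ such that, for every $S$ satisfying \eqref{growth},
\[\dH\{x\in E\colon D(x)=S\text{ and }a_n(x)=s(n)\text{ for all }n\notin Z\}=\frac1{2\alpha}.\]
\end{thm}

\begin{proof}
Put $p_k=2k^2-1$ and $Z=B\cup\{p_k\colon k\geq1\}$. Then $\dB(Z)=0$, by \eqref{thin} and because $p_{k+1}-p_k\to\infty$. Each $p_k$ is odd and less than $\min B_k$. For $b\in\Omega$, let $\pi_b$ be the permutation of $\mathbb N$ that exchanges $p_k$ with $b_k$ for every $k$ and fixes all other integers. In place of \eqref{digits}, define $x_b$ by $a_i(x_b)=s(\pi_b(i))$ for $i\geq1$. Then $x_b$ belongs to the set in the statement.

Suppose that $b,b'$ first differ in the coordinate $\ell\leq n$. The exchanges with $k\geq\ell$ move no integer below $p_\ell$. So the digits of $x_b$ and $x_{b'}$ first differ at position $p_\ell$, and they differ there by at least $2$. Since $\pi_b(i),\pi_{b'}(i)\leq i$ unless $i$ is one of the $p_k$, Lemma~\ref{lem-dist}(b) gives \eqref{sep} with
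\[\delta_n=(2s(p_n))^{-2p_n}\prod_{k=1}^ns(2^{k^2+1})^{-2}.\]
The logarithm of the first factor is $O(n^2\log n)$, so \eqref{asymp} still holds. Lemma~\ref{lem-mass} gives the lower bound, and Proposition~\ref{pro-up} gives the upper bound.
\end{proof}

\end{document}
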